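\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ka}{\kappa}
\newcommand{\id}{\mathit{id}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\MUCZ}{\mu_{\scriptscriptstyle{CZ}}}

\begin{document}

\title[Iterated Germs and the Mean Euler Characteristic]{Iterated
  Symplectic Germs and the Mean Euler Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the Ginzburg--G\"oren formula for the mean
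  Euler characteristic of a contact manifold whose Reeb flow has
  finitely many simple closed orbits, possibly degenerate. The main
  step is elementary: every iterate of a symplectic germ with an
  isolated fixed point for all iterations can be deformed, keeping the
  fixed point uniformly isolated, to one of finitely many iterates.
  This deformation gives both the periodicity of the iterated index
  and the uniform bound on local homology. It replaces the
  Shub--Sullivan type theorems and the persistence theorem for local
  Floer homology on which the earlier proof depends.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper is a theorem of Ginzburg and G\"oren,
\cite[Theorem 3.6]{GGo}, on Reeb flows with finitely many simple
closed orbits. It states that the contact Betti numbers are bounded
outside a finite range of degrees, that the mean Euler characteristic
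(MEC) exists, and that the MEC is a sum over the simple orbits. An
orbit, degenerate or not, enters this sum through its mean index and
through its mean iterated index, a topological invariant of the return
map. We give a simpler proof of all three assertions (Theorem
\ref{thm:mec}), and also of the formula from \cite{GGo} for the
iterated index (Theorem \ref{thm:index}).

The MEC was introduced by van Koert, \cite{VK}. For non-degenerate
flows the formula is due to Ginzburg and Kerman, \cite{GK}, who
extended a relation found by Viterbo, \cite{Vi}. Hryniewicz and
Macarini, \cite{HM}, allowed degenerate orbits, with contributions
given by local contact homology and under the assumption that the
relevant limits exist.

The difficulty in the degenerate case is to control all iterates
$x^\ka$ of an orbit at once. One needs to know that the Euler
characteristic of the local homology of $x^\ka$ is periodic in $\ka$,
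and that the dimension of this homology is bounded. In \cite{GGo} these
facts have separate sources. Periodicity is deduced from the theory of
fixed point indices of iterates, \cite{CMPY,SS}. The bound, an analogue
of the Gromoll--Meyer theorem \cite{GM}, is quoted from \cite{HM}.
There the problem is transferred to the local Floer homology of the
return map and settled by the persistence theorem of Ginzburg and
G\"urel, \cite{GG:gap}. That theorem is in turn proved by comparing
local Floer homology with the local Morse homology of a generating
function, deforming the germ to a product, and applying the K\"unneth
formula. (See \cite{Fe,McL} for counterparts in symplectic homology and
\cite{HHM} for an approach through discrete action functionals.)

Here both facts come from one statement, Theorem \ref{thm:deform}, in
which no homology appears. For a symplectic germ $F$ there is an
integer $Q$ such that $F^\ka$ can be joined to $F^{\gcd(\ka,Q)}$ by a
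path of symplectic germs with a uniformly isolated fixed point. The
path is explicit, and checking it takes only first order estimates. We
then need no theorem on indices of iterates, no local Floer homology of
maps, no Morse homology and no K\"unneth formula.

Several ingredients are borrowed. Estimating the displacement of an
iterate by the displacement of the map is the idea of Shub and
Sullivan, \cite{SS}. Separating the unipotent and non-degenerate parts
of the linearization, and interpolating between generating functions in
the unipotent case, are steps in \cite[Section 4]{GG:gap}, the work
closest to ours. The passage to a cyclic cover in Proposition
\ref{prop:bound} is the transfer argument of \cite{HM}. The
simplification is that the germ need not be split. In suitable
coordinates it is already a product up to an error small compared with
its displacement, and this suffices for a single interpolation to work.

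Section \ref{sec:index} uses no Floer theory. Section \ref{sec:mec}
takes as given the construction of equivariant symplectic homology and
three basic properties, listed in Section \ref{sec:local}. None of them
compares different iterates of an orbit. We do not revisit the
applications to $S^3$ given in \cite{GGo}.

\section{Iterated index}
\label{sec:index}

\subsection{Iterated index of a map or a germ}
Let $F$ be a $C^1$-map of a closed manifold to itself, and write $I(F)$
for its Lefschetz number. Fix $\ka\geq 1$ and suppose that the fixed
points of $F^\ka$ are non-degenerate. They are partitioned into orbits
$\OO$ of $F$, whose cardinalities $\tau$ divide $\ka$. All points of
$\OO$ have the same index $I(F^\ka,\OO)$, the sign of $\det(1-DF^\ka)$.

\begin{Definition}[\cite{GGo}]
  The orbit $\OO$ is \emph{odd} if $DF^\tau$, at a point of $\OO$, has
  an odd number of eigenvalues in $(-\infty,-1)$. It is \emph{bad} if
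  it is odd and $\ka/\tau$ is even, and \emph{good} otherwise. The
  \emph{iterated index} $I_\ka(F)$ is the sum of $I(F^\ka,\OO)$ over
  the good orbits.
\end{Definition}

If $F$ is a germ at an isolated fixed point of $F^\ka$, then $I(F^d)$,
for $d|\ka$, denotes the fixed point index. In this case $I_\ka(F)$ is
the same sum, formed for a small perturbation of $F$ whose
$\ka$-periodic points are non-degenerate. Let $\varphi$ be Euler's
function.

\begin{Theorem}[{\cite[Theorems 2.2 and 2.5]{GGo}}]
\label{thm:index}
For maps and for germs,
\begin{equation}
\label{eq:index}
I_\ka(F)=\frac1\ka\sum_{j=1}^{\ka} I\big(F^{\gcd(j,\ka)}\big)
=\frac1\ka\sum_{d|\ka}\varphi(\ka/d)\,I(F^d).
\end{equation}
In particular, for a germ, $I_\ka(F)$ does not depend on the
perturbation.
\end{Theorem}

\begin{proof}
  The two sums agree because $\gcd(j,\ka)=d$ for exactly
  $\varphi(\ka/d)$ values of $j$. For a germ, a small perturbation
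  preserves the total index of each $F^d$ with $d|\ka$. So in both
  cases it is enough to find the contribution of one non-degenerate
  orbit $\OO$ to the first sum.

  Let $\tau=|\OO|$ and $k=\ka/\tau$. Put $\epsilon=-1$ if $\OO$ is odd
  and $\epsilon=1$ otherwise. For $d|k$ the index $I(F^{\tau d},\OO)$
  is the sign of $\prod(1-\mu^d)$, taken over the eigenvalues $\mu$ of
  $DF^\tau$, and so it equals $\epsilon^{d-1}I(F^\tau,\OO)$. The $\tau$
  points of $\OO$ are fixed by $F^{\gcd(j,\ka)}$ exactly when
  $j=\tau i$ with $1\leq i\leq k$. Thus $\OO$ contributes
  $$
  I(F^\tau,\OO)\cdot\frac1k\sum_{i=1}^k\epsilon^{\gcd(i,k)-1}.
  $$
  If $\OO$ is good, every term is $1$ and we get
  $I(F^\tau,\OO)=I(F^\ka,\OO)$. If $\OO$ is bad, then $k$ is even, so
  $\gcd(i,k)\equiv i \pmod 2$ and the terms cancel in pairs.
\end{proof}

The first sum in \eqref{eq:index} is an average over a cyclic group, as
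in Burnside's lemma; cf.\ \cite{CG}, where fixed point indices appear
as supertraces of a cyclic action.

\subsection{Deformation of iterated germs}
From now on, germs are smooth symplectomorphisms defined near the
origin of $(\R^{2m},\omega)$ and fixing it.

\begin{Definition}
  We write $G_0\sim G_1$ if these germs belong to a smooth family of
  germs $G_s$, $s\in[0,1]$, such that, in a neighborhood independent of
  $s$, the origin is the only fixed point of each $G_s$.
\end{Definition}

\begin{Theorem}
\label{thm:deform}
Assume that the origin is an isolated fixed point of every iterate of
$F$. Let $Q$ be an even positive integer divisible by the order of each
root of unity in the spectrum of $DF(0)$. Then
$F^\ka\sim F^{\gcd(\ka,Q)}$ for all $\ka\geq1$.
\end{Theorem}

\begin{proof}
  Fix $\ka$ and put $q=\gcd(\ka,Q)$, $k=\ka/q$ and $G=F^q$. We must
  show that $G\sim G^k$. No estimate below needs to be uniform in $k$.

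  \emph{Step 1: the linear part.} Decompose $\R^{2m}=E\oplus E'$
  symplectically so that $DG(0)=U\oplus S$, where $U$ is unipotent and
  $1-S$ is invertible. If an eigenvalue $\mu$ of $DF(0)$ satisfies
  $\mu^\ka=1$, then its order divides both $\ka$ and $Q$, and hence
  $\mu^q=1$. So $1-S^k$ is invertible too.

  The determinants of $1-S$ and $1-S^k$ are the products
  $\prod(1-\mu^j)$ over the eigenvalues of $DF(0)|_{E'}$, with $j=q$
  and $j=\ka$. Non-real eigenvalues pair up to give positive factors.
  For real $\mu$, the sign of $1-\mu^j$ depends only on the parity of
  $j$, and $q\equiv\ka\pmod 2$ because $Q$ is even. Thus the two
  determinants have the same sign. The symplectic matrices $A$ with a
  given non-zero sign of $\det(1-A)$ form a connected set; see
  \cite{CZ} or \cite[Section 3]{SZ}. Choose a smooth symplectic path
  $S_s$ from $S$ to $S^k$ with $1-S_s$ invertible for all $s$.

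  \emph{Step 2: an approximate product.} The $E'$-component of $G-\id$
  is a submersion at the origin, and its derivative has kernel $E$.
  Hence $Z=\{z\mid G(z)-z\in E\}$ is, near the origin, a symplectic
  submanifold tangent to $E$. By the relative Darboux theorem there is
  a germ $\psi$ with $\psi(E)=Z$ and $D\psi(0)=1$. The relation $\sim$
  is preserved by conjugation, so we may replace $G$ by
  $\psi^{-1}G\psi$.

  Write $z=(c,y)\in E\oplus E'$. Let $v(c)$ be the $E$-component of
  $G(c,0)-(c,0)$, so that $Dv(0)=U-1$, and set
  $$
  \rho(z)=|v(c)|+|y|.
  $$
  By $o(\rho)$ we mean a term of norm at most $\varepsilon(z)\rho(z)$,
  where $\varepsilon(z)\to0$ as $z\to0$, uniformly in $s$ when this
  parameter is present. Since
  $\psi^{-1}(z')-\psi^{-1}(z)=z'-z+o(|z'-z|)$ as $z,z'\to 0$, the
  definition of $Z$ gives $G(c,0)=(c+v(c),0)+o(|v(c)|)$. Also
  $G(c,y)-G(c,0)=(0,Sy)+o(|y|)$. Therefore
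  \begin{equation}
  \label{eq:product}
  G(c,y)=\big(c+v(c),\,Sy\big)+o(\rho).
  \end{equation}
  In particular, a zero of $\rho$ near the origin is a fixed point of
  $G$, and so is the origin.

  For any linear map $A$ of $E$, the mean value inequality shows that
  \begin{equation}
  \label{eq:shift}
  c'=c+Av(c)+o(\rho)\quad\Longrightarrow\quad
  v(c')=\big(1+(U-1)A\big)v(c)+o(\rho).
  \end{equation}
  Put $A_j=1+U+\dots+U^{j-1}$, so that $1+(U-1)A_j=U^j$. Then
  \begin{equation}
  \label{eq:iterate}
  G^j(c,y)=\big(c+A_jv(c),\,S^jy\big)+o(\rho).
  \end{equation}
  Indeed, if this holds for $j$, then by \eqref{eq:shift} the value of
  $v$ at the first component is $U^jv(c)+o(\rho)$. Hence
  $\rho\circ G^j=O(\rho)$, and \eqref{eq:product} gives the formula for
  $j+1$.

  \emph{Step 3: interpolation.} Consider the germ
  $\Theta_j=(1\oplus S^{-j})\,G^j$. Its linear part $U^j\oplus1$ is
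  unipotent, so the midpoint $u=(z+\Theta_j(z))/2$ is a local
  coordinate. Define a vector field $X_j$ by $X_j(u)=\Theta_j(z)-z$.
  Then
  $$
  \Theta_j=(\id+X_j/2)\circ(\id-X_j/2)^{-1},\qquad
  DX_j(0)=2(U^j-1)(U^j+1)^{-1}\oplus 0.
  $$
  If $z=(c,y)$ and $u=(c',y')$, then \eqref{eq:shift} and
  \eqref{eq:iterate} give
  $$
  v(c')=\tfrac12(1+U^j)v(c)+o(\rho(z)),\qquad y'=y+o(\rho(z)).
  $$
  Since $1+U^j$ is invertible, $\rho(z)=O(\rho(u))$. Thus
  \eqref{eq:iterate}, written in the midpoint coordinate, reads
  \begin{equation}
  \label{eq:field}
  X_j(c,y)=\big(B_jv(c),\,0\big)+o(\rho),\qquad
  B_j=2A_j(1+U^j)^{-1}.
  \end{equation}
  Here $B_j$ is a rational function of $U$, with value $j$ at $U=1$.

  Now set
  $$
  Y_s=(1-s)X_1+sX_k,\qquad
  G_s=(1\oplus S_s)\circ(\id+Y_s/2)\circ(\id-Y_s/2)^{-1}.
  $$
  The map $DY_s(0)$ is a sum of commuting nilpotent maps, so the $G_s$
  are diffeomorphisms defined on a common neighborhood of the origin.
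  Clearly $G_0=G$ and $G_1=G^k$. For any vector field $Y$, bilinearity
  gives
  $$
  (\id+Y/2)^*\omega-(\id-Y/2)^*\omega=L_Y\omega.
  $$
  Hence $X_1$ and $X_k$ preserve $\omega$, so does $Y_s$, and $G_s$ is
  symplectic.

  Finally, let $u=(c,y)$. The point $u-Y_s(u)/2$ is fixed by $G_s$
  exactly when
  $$
  (1\oplus S_s)\big(u+Y_s(u)/2\big)=u-Y_s(u)/2.
  $$
  By \eqref{eq:field}, the two components of this equation imply
  $$
  \big((1-s)B_1+sB_k\big)v(c)=o(\rho),\qquad (1-S_s)y=o(\rho).
  $$
  The first matrix has the single eigenvalue $1-s+sk>0$, and the second
  is invertible by Step 1. Their inverses are bounded for $s\in[0,1]$.
  So, in a neighborhood independent of $s$, a solution satisfies
  $\rho(u)\leq\rho(u)/2$. Then $\rho(u)=0$ and $u=0$.
\end{proof}

\begin{Corollary}
\label{cor:periodic}
In the setting of Theorem \ref{thm:deform}, we have
$I_\ka(F)=I_{\gcd(\ka,Q)}(F)$. In particular, the sequence $I_\ka(F)$
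is $Q$-periodic.
\end{Corollary}

\begin{proof}
  Let $q=\gcd(\ka,Q)$. By the theorem and the homotopy invariance of
  the fixed point index, $I(F^{\gcd(j,\ka)})=I(F^{\gcd(j,q)})$. This is
  $q$-periodic in $j$, and $q|\ka$. So the averages \eqref{eq:index}
  for $\ka$ and for $q$ coincide.
\end{proof}

\section{Mean Euler characteristic}
\label{sec:mec}

\subsection{Notation and conventions}
We work in the setting of \cite[Section 3.1]{GGo}. Thus
$(M^{2n-1},\xi=\ker\alpha)$ is a closed contact manifold with a strong
exact filling $W$ such that $c_1(TW)=0$, and $\Gamma$ is a set of free
homotopy classes of loops in $W$ closed under iteration. The
Conley--Zehnder index $\MUCZ$ and the mean index $\Delta$ are measured
in the trivializations fixed there, which are compatible with
iteration. We will use the following standard facts; see \cite{SZ}. The
mean index is continuous and $\Delta(x^\ka)=\ka\Delta(x)$. A
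non-degenerate orbit $x$ with linearized return map $P$ has degree
$|x|=\MUCZ(x)+n-3$, and
\begin{equation}
\label{eq:degree}
\Delta(x)-2\leq |x|\leq\Delta(x)+2n-4,\qquad
(-1)^{|x|}=\operatorname{sign}\det(1-P).
\end{equation}

Let $\HC_*(\xi)$ be the positive $S^1$-equivariant symplectic homology
of $W$ over $\Q$, in the classes $\Gamma$ and with this grading. It is
isomorphic to the linearized contact homology whenever the latter is
defined, \cite{BO}. As suggested in \cite{GGo}, we use this model to
avoid the transversality problems of contact homology. Put
$h_l=\dim\HC_l(\xi)$, $l_+=2n-3$ and $l_-=3$. The positive and negative
MEC are
$$
\chi^\pm(\xi)=\lim_{N\to\infty}\frac1N\sum_{l=l_\pm}^N(-1)^l\,h_{\pm l},
$$
when these limits exist.

\subsection{Local formula for the MEC}
Let $x$ be a simple closed Reeb orbit whose iterates are all isolated.
In Darboux coordinates on a cross-section, its return map $F$ is a germ
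as in Theorem \ref{thm:deform}. By Corollary \ref{cor:periodic}, the
\emph{mean iterated index}
$$
\sigma(x)=\lim_{N\to\infty}\frac1N\sum_{\ka=1}^N I_\ka(F)
=\frac1Q\sum_{\ka=1}^Q I_\ka(F)
$$
is defined.

\begin{Theorem}[{\cite[Theorem 3.6]{GGo}}]
\label{thm:mec}
Suppose that the closed Reeb orbits of $\alpha$ in the classes $\Gamma$
are the iterates of finitely many simple orbits $x_1,\dots,x_r$,
possibly degenerate. Then the numbers $h_{\pm l}$, $l\geq l_\pm$, are
finite and uniformly bounded. Both limits $\chi^\pm(\xi)$ exist, and
\begin{equation}
\label{eq:mec}
\chi^\pm(\xi)=\sum_{\pm\Delta(x_i)>0}\frac{\sigma(x_i)}{|\Delta(x_i)|}.
\end{equation}
\end{Theorem}

\begin{Remark}
  In \cite{GGo} the denominators are printed as $\Delta(x_i)$. This is
  the same for $\chi^+$, but for $\chi^-$ as defined there and above
  the absolute value is needed. A missing sign in earlier versions of
  the formula is also noted in \cite{AM}.
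\end{Remark}

\subsection{Preliminaries and the proof}

\subsubsection{Local homology}
\label{sec:local}
Let $x$ be an isolated closed Reeb orbit of period $T$, not necessarily
simple. On the symplectization of a neighborhood of $x$, take a
Hamiltonian $f(r)$ with $f'(1)=T$ and $f''>0$. Then $x$ gives an
isolated circle of its one-periodic orbits. The \emph{local homology}
$\HC_*(x)$ is the local $S^1$-equivariant Floer homology of this
circle, and it depends only on the germ of $\alpha$ along $x$.

To construct it, one makes a small generic $S^1$-invariant perturbation
of the Hamiltonian, depending on time and on a parameter in a sphere
$S^{2p+1}$. The generators are the $S^1$-orbits of critical pairs, each
consisting of a loop and a point of the sphere. The differential counts
Floer cylinders coupled with paths in the sphere, and these cylinders
stay near $x$. Then one lets $p\to\infty$.

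We use three standard properties; see \cite[Sections 2.3, 2.5 and
3.1]{GG:LS} and, for the last one, \cite[Section 2.2]{Fe}. Their
versions in contact homology are due to \cite{HM}.

\begin{itemize}
\item[(H1)] The space $\HC_*(x)$ is the homology of a finite complex
  generated by the good orbits into which $x$ splits under a
  sufficiently small non-degenerate perturbation of $\alpha$.

\item[(H2)] The space $\HC_*(\xi)$ is the direct limit of the action
  filtered spaces $\HC^b_*$, which vanish for small $b>0$. Let $b<b'$
  be regular values with a single action value between them, attained
  only at isolated orbits. Then there is a long exact sequence
  $$
  \dots\to\HC^b_l\to\HC^{b'}_l\to\bigoplus_x\HC_l(x)\to
  \HC^b_{l-1}\to\cdots,
  $$
  where $x$ runs over the orbits in $\Gamma$ with that action.

\item[(H3)] Let $\alpha_s$, $s\in[0,1]$, be a smooth family of contact
  forms on a solid torus whose core is a uniformly isolated closed Reeb
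  orbit of all $\alpha_s$. Then the total dimension of the local
  homology of the core is independent of $s$.
\end{itemize}

Let now $x$ be simple, with return map $F$ and isolated iterates. Under
a perturbation of $\alpha$, the orbit $x^\ka$ splits into the
$\ka$-periodic orbits of the perturbed return map, and ``good'' in (H1)
has the same meaning as in Section \ref{sec:index}. Since the
perturbation can be arbitrarily small, (H1) and \eqref{eq:degree} give
\begin{gather}
\label{eq:support}
\HC_l(x^\ka)=0\quad\text{unless}\quad
\ka\Delta(x)-2\leq l\leq\ka\Delta(x)+2n-4,\\
\label{eq:euler}
\sum_l(-1)^l\dim\HC_l(x^\ka)=I_\ka(F).
\end{gather}

\subsubsection{The uniform bound}
The next statement is the main theorem of \cite{HM}, in the present
model. We derive it from Theorem \ref{thm:deform}.

\begin{Proposition}
\label{prop:bound}
If $x$ is simple and all its iterates are isolated, then the total
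dimension of $\HC_*(x^\ka)$ is bounded independently of $\ka$.
\end{Proposition}

\begin{proof}
  Pull $\alpha$ back to the $\ka$-fold cyclic cover of a tubular
  neighborhood of $x$. The core $\tilde x_\ka$ of the cover is a
  \emph{simple} closed orbit with return map $F^\ka$. We claim that
  \begin{equation}
  \label{eq:bound}
  \dim\HC_*(x^\ka)\leq\dim\HC_*(\tilde x_\ka)
  =\dim\HC_*(\tilde x_q),\qquad q=\gcd(\ka,Q).
  \end{equation}
  This suffices, because $q$ takes finitely many values and each
  $\HC_*(\tilde x_q)$ is finite-dimensional by (H1).

  For the inequality, pull back to the cover the Floer data defining
  $\HC_*(x^\ka)$. All loops involved wind $\ka$ times around the solid
  torus. So each generator has exactly $\ka$ lifts, and each trajectory
  has exactly one lift starting at a given lift of its initial
  generator. Lifting does not change the linearized operators. Hence
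  the lifted data are regular, the signs agree, and the lifted complex
  computes $\HC_*(\tilde x_\ka)$. It follows that the map sending a
  generator to the sum of its lifts is a chain map, and so is the
  projection back. Their composition is multiplication by $\ka$, and
  both commute with increasing the sphere $S^{2p+1}$. Over $\Q$ this
  embeds $\HC_*(x^\ka)$ into $\HC_*(\tilde x_\ka)$.

  For the equality, we recall how a simple orbit is recovered from its
  return map $G$ and its period $T$. Fix a primitive $\lambda$ of
  $\omega$. In Darboux coordinates on a cross-section, the contact form
  restricts to $\lambda+dg$ with $g(0)=0$. Sliding the section along
  the flow for time $-g$ makes this restriction equal to $\lambda$ and
  does not change $G$. In flow-box coordinates, the neighborhood of the
  orbit is then
  $$
  \{(t,z)\mid 0\leq t\leq\theta(z)\}\big/\,(\theta(z),z)\sim(0,G(z)),
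  \quad\text{with the form } dt+\lambda,
  $$
  where the return time $\theta$ is determined by
  $d\theta=G^*\lambda-\lambda$ and $\theta(0)=T$. Conversely, these
  formulas define a contact form near a circle for every symplectic
  germ $G$ and every $T>0$, smoothly in $(G,T)$.

  Apply this construction to the family $G_s$ from $F^q$ to $F^\ka$
  given by Theorem \ref{thm:deform}, interpolating the periods
  linearly. Identify the neighborhoods of the cores, smoothly in $s$,
  with one solid torus. We obtain a family of contact forms joining the
  germ along $\tilde x_q$ to the germ along $\tilde x_\ka$. Closed
  orbits near the core and homotopic to it correspond to fixed points
  of $G_s$. So the core is uniformly isolated, and (H3) gives the
  equality in \eqref{eq:bound}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:mec}}
Let $F_i$ be the return map of $x_i$, and put $\Delta_i=\Delta(x_i)$. A
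closed orbit near $x_i^\ka$ has its class in $\Gamma$, so all $x_i^\ka$
are isolated. Set
$$
c_l=\sum_{i,\ka}\dim\HC_l(x_i^\ka).
$$
By \eqref{eq:support}, only orbits with $\Delta_i>0$ contribute in
degrees $l\geq l_+$, and only orbits with $\Delta_i<0$ contribute in
degrees $l\leq-l_-$. In any one such degree, at most
$1+(2n-2)/|\Delta_i|$ iterates of $x_i$ contribute. By Proposition
\ref{prop:bound}, there is a constant $C$ such that $c_l\leq C$ in both
ranges.

The action spectrum is discrete. Apply (H2) to its points in increasing
order, and let $r_l$ be the sum of the ranks of all connecting maps
from degree $l$ to degree $l-1$. Suppose that $c_l<\infty$. Then the
maps between the finite-dimensional spaces $\HC^b_l$ are onto for large
$b$, and hence are eventually isomorphisms. Adding up the dimension
counts in the exact sequences, we get
$$
c_l=h_l+r_l+r_{l+1}.
$$
Thus $h_l$, $r_l$ and $r_{l+1}$ are at most $C$ in both ranges, which
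is the first assertion. In an alternating sum the ranks telescope, so
$$
\sum_{l=l_\pm}^N(-1)^lh_{\pm l}=\sum_{l=l_\pm}^N(-1)^lc_{\pm l}+O(1).
$$

Consider the iterates of an orbit $x_i$ with $\pm\Delta_i>0$. By
\eqref{eq:support}, with a number of exceptions bounded independently
of $N$, the space $\HC_*(x_i^\ka)$ lies entirely in the degrees being
summed when $\ka\leq N/|\Delta_i|$, and entirely outside them
otherwise. By Proposition \ref{prop:bound}, the exceptions contribute
$O(1)$. Using \eqref{eq:euler} and then Corollary \ref{cor:periodic},
we obtain
$$
\sum_{l=l_\pm}^N(-1)^lh_{\pm l}
=\sum_{\pm\Delta_i>0}\ \sum_{\ka\leq N/|\Delta_i|}I_\ka(F_i)+O(1)
=N\sum_{\pm\Delta_i>0}\frac{\sigma(x_i)}{|\Delta_i|}+O(1).
$$
Dividing by $N$ shows that the limits exist and proves \eqref{eq:mec}.
\qed

\begin{Remark}
  One may also allow an orbit $x_i$ that is not in $\Gamma$ but has
  iterates in $\Gamma$, as happens for a non-contractible orbit with a
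  contractible iterate. Suppose that the $\ka$ for which $x_i^\ka$ lies
  in $\Gamma$ form a non-empty periodic set $K_i$. Every positive
  integer has a multiple in $K_i$, so all iterates of $x_i$ are still
  isolated. The proof then applies unchanged, with $I_\ka(F_i)$
  replaced by zero for $\ka\notin K_i$ in the definition of
  $\sigma(x_i)$.
\end{Remark}

\end{document}
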